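\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{The predicative effective topos as a syntactic category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tar}{\widehat{ID}_1}
\newcommand{\eff}{\mathbf{Eff}}
\newcommand{\peff}{\mathbf{pEff}}
\newcommand{\mprop}{\mathbf{pEff}_{prop}}
\newcommand{\mprops}{\mathbf{pEff}_{prop_s}}
\newcommand{\Cr}{\mathcal{C}_r}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\U}{\mathsf{U_S}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\ep}{\mathrel{\varepsilon}}
\newcommand{\el}{\mathrel{\overline{\varepsilon}}}
\newcommand{\nel}{\mathrel{\overline{\varepsilon}^{\,-}}}
\newcommand{\El}{\mathsf{El}}
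\newcommand{\List}{\mathsf{List}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\out}{\mathit{out}}
\newcommand{\lh}{\mathit{lh}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\pr}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
Maietti and Maschio proved that their predicative variant $\peff$ of Hyland's Effective Topos is a locally cartesian closed list-arithmetic pretopos with a classifier of small subobjects. We give a direct proof which quotes only the soundness of Kleene realizability.

We show that $\peff$ is the category of definable setoids and definable functions of a one-sorted intuitionistic arithmetic. The pretopos structure and the classifier are then obtained as for ordinary sets, and dependent products come from one application of Extended Church's Thesis.

The same description yields the Formal Church's Thesis, the fibration of small objects and the structure-preserving functor into the Effective Topos. It also gives a diagonal proof that the classifier is not small.

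\medskip\noindent
Keywords: realizability, syntactic categories, predicative toposes\\
AMS classification: 03F50, 03G30, 18B25
\end{abstract}

\section{Introduction}

Hyland's Effective Topos $\eff$ \cite{Hyl} carries Kleene realizability from arithmetic to higher-order logic, and its construction is impredicative. Van den Berg and Moerdijk \cite{BM} gave a predicative treatment within algebraic set theory. In order to model the Minimalist Foundation \cite{Mai}, Maietti and Maschio \cite{MM} built a variant $\peff$ over Feferman's much weaker theory $\tar$ \cite{Fef}. Their main theorem, at the end of \cite[\S6.1]{MM}, is the following.
\begin{quote}
\emph{$\peff$ is a locally cartesian closed list-arithmetic pretopos, and its doctrine $\mprops$ of small propositions is representable.}
\end{quote}
They also show that $\peff$ is the exact completion of a category $\Cr$ of classes and recursive operations, that it validates the Formal Church's Thesis, that it carries a fibration of small objects, and that it maps to $\eff$ preserving its structure.

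Their proof first analyses $\Cr$, by splitting its codomain fibration and constructing weak dependent products. The structure is then transferred to $\peff$ by the theory of elementary quotient completions \cite{MR13,MR16}, by Carboni's results on coproducts \cite{Car}, and by the Carboni--Rosolini theorem on locally cartesian closed exact completions \cite{CR}. Small objects are handled through groupoid actions on families. The later study of Cioffo, Maietti and Maschio \cite{CMM} develops these actions on the same basis.

Here we prove all the above statements without these tools. The proof is simpler for two reasons.

First, we realize a language in which \emph{every formula of $\tar$ is an atom}. The statement ``$r$ realizes $\varphi$'' is then itself atomic, so the equivalence of $\varphi$ with ``$\varphi$ has a realizer'' needs no induction on $\varphi$. This equivalence and Extended Church's Thesis are all that we need to know about realizers.

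Second, we present arrows by their graphs instead of by programs. Each universal property is then checked as it is for sets, and no witness has to be carried along. Smallness becomes a first-order property of a single fibre, so no actions have to be constructed for products, quotients or function spaces.

The ingredients have known sources. The two principles just mentioned are those of Troelstra's characterization of realizability \cite[\S3.2]{Tro}. Categories of partial equivalence relations and functional relations come from categorical logic and tripos theory \cite{MaRe,HJP}; Frey \cite{Frey} studies them for general realizability hyperdoctrines. Subquotients of the natural numbers in $\eff$ are the discrete objects of Hyland, Robinson and Rosolini \cite{HRR}, whose relation to $\peff$ is noted in \cite{CMM}. Extracting a function space from a sufficiently large family of relations is the idea of Aczel's Fullness axiom \cite{AR}, which Emmenegger \cite{Emm} applied to exact completions. Our description of smallness is modelled on representability in algebraic set theory \cite{JM,BM}. What we add is the identification of $\peff$ with a syntactic category, and the proof that results from it.

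\section{How the proof goes}

After recalling the definitions we proceed as follows.
\begin{list}{-}{}
\item We extend Heyting arithmetic by the new atoms and establish the principles of realizability that we need (Lemma~\ref{principles}).
\item We show that the definable setoids of this theory form a list-arithmetic pretopos, equivalent to $\peff$ (Theorems~\ref{pretopos} and~\ref{equiv}).
\item We construct dependent products and the classifier (Theorems~\ref{lcc} and~\ref{class}). This completes the proof of the main theorem, Theorem~\ref{main}.
\item We treat small maps (Theorem~\ref{fibred}) and the functor into $\eff$ (Theorem~\ref{functor}).
\end{list}

\section{Categorical preliminaries}

A \emph{pretopos} is an exact category with disjoint, pullback-stable finite coproducts. It is \emph{list-arithmetic} if every object $X$ has a parameterized list object $\List(X)$. This means that there are arrows $\mathit{nil}:1\to\List(X)$ and $\mathit{cons}:\List(X)\times X\to\List(X)$ such that any $f:P\to B$ and $g:B\times X\to B$ determine a unique $h:P\times\List(X)\to B$ with
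\[
h(p,\mathit{nil})=f(p),\qquad h(p,\mathit{cons}(l,x))=g(h(p,l),x).
\]
A finitely complete category is \emph{locally cartesian closed} if every pullback functor $f^*$ has a right adjoint $\Pi_f$.

The \emph{exact completion} $\mathcal{C}_{ex/lex}$ of a finitely complete category \cite{CC} has as objects the spans $E\rightrightarrows A$ with reflexivity, symmetry and transitivity arrows. An arrow to $E'\rightrightarrows B$ is given by an $f:A\to B$ such that $E\to A\times A\to B\times B$ factors through $E'$. Two such arrows $f,g$ are identified if $\pr{f,g}$ factors through $E'$.

\section{Feferman's theory and the category $\peff$}

The theory $\tar$ extends Peano arithmetic by a fixpoint predicate for each positive arithmetical operator, with induction for all formulas. It does not assert that the fixpoints are least.

\subsection{Notation}

We write $\pr{x,y}$ for a primitive recursive bijective pairing with projections $p_1,p_2$. Every number $l$ codes a list, of length $\lh(l)$ and with entries $(l)_i$. With Kleene's predicate $T$ and output function $\out$, the expression $\varphi(\{e\}(x))$ abbreviates $\exists z\,(T(e,x,z)\wedge\varphi(\out(z)))$, and $\{e\}(x,y)$ is $\{e\}(\pr{x,y})$. \emph{Partial terms} are built from variables and numerals by application and by the abstraction $\Lambda x.t$. A closed abstraction is provably equal to a numeral.

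\subsection{The definition of $\peff$}

We recall the definitions of \cite{MM}. A \emph{class} $A$ is a formula $x\ep A$ of $\tar$ in one variable. An \emph{operation} $A\to B$ is a numeral $n$ such that $\tar$ proves $x\ep A\to\{n\}(x)\ep B$, taken up to provable equality on $A$. Classes and operations form a category $\Cr$. Its products are classes of pairs, and its equalizers are subclasses defined by an equation.

A \emph{realized proposition} on $A$ is a formula $r\ep P(x)$ of $\tar$ which provably implies $x\ep A$. One puts $P\sqsubseteq Q$ if, for some numeral $n$,
\[
\tar\vdash r\ep P(x)\to\{n\}(x,r)\ep Q(x).
\]
The associated poset is $\mathbf{Prop}(A)$. Its top $\top$ is $r=0\wedge x\ep A$, its meet $\sqcap$ is given by pairing, and operations act on it by substitution.

\begin{definition}
An object of $\peff$ is a pair $(A,R)$ with $R\in\mathbf{Prop}(A\times A)$ and
\[
\top\sqsubseteq R(x,x),\qquad R(x,y)\sqsubseteq R(y,x),\qquad R(x,y)\sqcap R(y,z)\sqsubseteq R(x,z).
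\]
An arrow $(A,R)\to(B,S)$ is an operation $f:A\to B$ with $R(x,y)\sqsubseteq S(fx,fy)$. Two arrows $f,g$ are identified if $\top\sqsubseteq S(fx,gx)$.

The poset $\mprop(A,R)$ consists of the $P\in\mathbf{Prop}(A)$ with $P(x)\sqcap R(x,y)\sqsubseteq P(y)$.
\end{definition}

Smallness refers to a class $\U$ of codes of sets, with a membership formula $r\el u$. We recall their definition in Section~\ref{small}; nothing about them is used before that point.

\begin{definition}
A realized proposition on $A$ is \emph{small} if it is equivalent to $x\ep A\wedge r\el\{n\}(x)$ for some operation $n:A\to\U$. The small elements of $\mprop(A,R)$ form $\mprops(A,R)$.
\end{definition}

\begin{lemma}
$\peff$ is equivalent to $(\Cr)_{ex/lex}$.
\end{lemma}
\begin{proof}
An operation $d:E\to A$ gives the proposition $r\ep E\wedge\{d\}(r)=x$. Every proposition $P$ is equivalent to one of this form: take the projection from $\{\pr{x,r}\mid r\ep P(x)\}$. Under this correspondence $\sqsubseteq$ is factorization over $A$, while $\sqcap$ and substitution are pullbacks. So the two definitions impose the same conditions on objects, on arrows and on equality of arrows.
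\end{proof}

\section{Kleene realizability with arbitrary atoms}\label{real}

Let $\Lang$ be the language of Heyting arithmetic together with an atomic formula $[\theta]$ for each formula $\theta$ of $\tar$, having the same free variables. For $\varphi$ in $\Lang$, the formula $r\Vdash\varphi$ of $\tar$ is defined by Kleene's clauses \cite{Kle}, with one more clause for the new atoms:
\[
\begin{array}{lcl}
r\Vdash[\theta]&\equiv&\theta\\
r\Vdash s=t&\equiv&s=t\\
r\Vdash\varphi\wedge\psi&\equiv&(p_1r\Vdash\varphi)\wedge(p_2r\Vdash\psi)\\
r\Vdash\varphi\vee\psi&\equiv&(p_1r=0\wedge p_2r\Vdash\varphi)\vee(p_1r\neq0\wedge p_2r\Vdash\psi)\\
r\Vdash\varphi\to\psi&\equiv&\forall s\,(s\Vdash\varphi\to\{r\}(s)\Vdash\psi)\\
r\Vdash\exists x\,\varphi(x)&\equiv&p_2r\Vdash\varphi(p_1r)\\
r\Vdash\forall x\,\varphi(x)&\equiv&\forall x\,(\{r\}(x)\Vdash\varphi(x)).
\end{array}
\]
As usual $\bot$ is $0=1$. We call $\varphi$ \emph{valid} if $\tar\vdash t\Vdash\varphi$ for a partial term $t$ whose free variables are among those of $\varphi$.

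\begin{theorem}[Soundness; Kleene and Nelson, see {\cite[\S3.2]{Tro}}]
The valid formulas include the axioms of Heyting arithmetic, with induction for all formulas of $\Lang$, and are closed under intuitionistic predicate logic with equality.
\end{theorem}

The textbook proof is unaffected by the new atoms. Substitution of equals in an atom is realized by the identity. Induction is realized by the recursor, whose correctness is an instance of induction in $\tar$.

\begin{lemma}\label{principles}
Let $\theta$ be a formula of $\tar$ and $\varphi$ a formula of $\Lang$.
\begin{enumerate}
\item[\rm(B)] $[\theta]$ is valid if and only if $\tar\vdash\theta$. Up to valid equivalence, brackets commute with $=$, $\wedge$, $\to$, $\forall$ and with substitution of $\{e\}(x)$.
\item[\rm(R)] $\varphi\leftrightarrow\exists r\,[r\Vdash\varphi]$ is valid.
\item[\rm(ECT)] The following is valid, where $\theta$ and $\varphi$ may have parameters:
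\[
\forall x\,([\theta]\to\exists y\,\varphi(x,y))\to\exists e\,\forall x\,([\theta]\to\varphi(x,\{e\}(x))).
\]
\item[\rm(Rule)] If $[\theta]\to\exists y\,\varphi(x,y)$ is valid and has only $x$ free, then there is a numeral $n$ such that $[\theta]\to\varphi(x,\{n\}(x))$ is valid.
\end{enumerate}
\end{lemma}
\begin{proof}
(B) The first claim is the clause for atoms. In each equivalence, any realizer of the side with the brackets inside yields the truth of the other side. Conversely, its truth yields a realizer: respectively $0$, $\pr{0,0}$, $\Lambda s.0$, $\Lambda x.0$ and $\pr{\mu z.T(e,x,z),\pr{0,0}}$.

(R) The two directions are realized by $\Lambda r.\pr{r,0}$ and $\Lambda s.p_1s$.

(ECT) Let $k$ realize the premise and put $w(x)=\{\{k\}(x)\}(0)$. Whenever $\theta$ holds, $w(x)$ is defined and $p_2w(x)\Vdash\varphi(x,p_1w(x))$. So with $e=\Lambda x.p_1w(x)$ the conclusion is realized by
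\[
\big\langle e,\ \Lambda x.\Lambda s.\pr{\mu z.T(e,x,z),\pr{0,p_2w(x)}}\big\rangle .
\]
Note that this realizer is computed from $k$ alone, independently of $\varphi$.

(Rule) In this case $k$ can be taken to be a numeral, and then so is $e$.
\end{proof}

By pairing, $x$ and $y$ may stand for several variables. We shall omit the brackets in the atoms $[x\ep A]$ and $[r\el u]$.

\begin{lemma}\label{dict}
The assignment $P\mapsto\exists r\,[r\ep P(x)]$ identifies $\mathbf{Prop}(A)$ with the formulas $\varphi(x)$ of $\Lang$ that validly imply $x\ep A$, ordered by valid implication and taken up to valid equivalence. It commutes with substitution along operations.
\end{lemma}
\begin{proof}
By (Rule) and (B), the formula $[r\ep P(x)]\to\exists s\,[s\ep Q(x)]$ is valid exactly when $P\sqsubseteq Q$. By (R), the formula $\varphi$ is the image of $x\ep A\wedge r\Vdash\varphi(x)$. The last claim follows from (B).
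\end{proof}

\section{The structure of $\peff$}

In this section we reason in intuitionistic arithmetic. Every assertion about elements means that the corresponding formula of $\Lang$ is valid.

\subsection{Definable setoids}

\begin{definition}
A \emph{setoid} $X$ is a symmetric and transitive formula $x\sim x'$ of $\Lang$. We write $x\in X$ for $x\sim x$. A formula $\varphi(x)$ is \emph{invariant} on $X$ if it implies $x\in X$ and respects $\sim$.

A \emph{function} $f:X\to Y$ is a formula, written $f(x)\sim y$ and called its \emph{graph}, which is invariant in both variables and relates each $x\in X$ to some $y$, unique up to $\sim$. Equivalent graphs are identified.

With relational composition, and with $\sim$ as the identity, setoids and functions form a category $\D$.
\end{definition}

For invariant $\varphi$ we write $\varphi(f(x))$ for $\exists y\,(f(x)\sim y\wedge\varphi(y))$. We denote by $\N$ the setoid $x=x'$.

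\begin{theorem}\label{pretopos}
$\D$ is a list-arithmetic pretopos with natural numbers object $\N$. The subobjects of $X$ are the invariant formulas on $X$, ordered by implication.
\end{theorem}
\begin{proof}
\emph{Limits.} The total relation is a terminal object, and $X\times Y$ consists of pairs compared componentwise. For invariant $\varphi$, let the \emph{restriction} $X|\varphi$ be the setoid $\varphi(x)\wedge x\sim x'$. A function $g:W\to X$ factors through it exactly when $\varphi(g(w))$ holds for all $w\in W$. The factor is unique, since it has the same graph as $g$. This gives equalizers, and gives the pullback of $f$ and $g$ as the pairs $\pr{x,y}$ with $f(x)\sim g(y)$.

\emph{Subobjects.} The kernel pair shows that monic means injective. A bijection is invertible, its inverse being the converse graph. So a monomorphism is isomorphic to the restriction of its codomain to its image.

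\emph{Exactness.} An equivalence relation on $X$ is therefore a formula $E(x,x')$. This formula is itself a setoid $X/E$. It is also the graph of a surjection $q:X\to X/E$ with kernel pair $E$. If $g:X\to W$ identifies $E$-related elements, then its graph defines the unique factorization through $q$. Thus $q$ is the coequalizer of $E$.

Any $f:X\to Y$ is the quotient by its kernel pair followed by an injection, and this injection is bijective when $f$ is surjective. Hence the regular epimorphisms are the surjections. By the description of pullbacks, they are stable.

\emph{Coproducts.} The empty relation is initial, and a setoid with a function into it is empty. The coproduct $X+Y$ consists of the pairs $\pr{0,x}$ and $\pr{1,y}$, and functions out of it are defined by cases on the tag. The injections are monic and have disjoint images. Given $h:W\to X+Y$, each $h(w)$ has tag $0$ or $1$, so the sum of the two pullbacks of the injections maps bijectively to $W$.

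\emph{Lists.} In $\List(X)$, two numbers are related if they code lists of the same length with related entries. Let $f:P\to B$ and $g:B\times X\to B$. For $p\in P$ and $l\in\List(X)$, let $h(p,l)\sim b$ say that there is a list $s$ with
\[
f(p)\sim(s)_0,\qquad \forall i<\lh(l)\;\; g((s)_i,(l)_i)\sim(s)_{i+1},\qquad (s)_{\lh(l)}\sim b .
\]
Induction on $\lh(l)$ shows that $h$ is a function satisfying the recursion equations, and that any other solution agrees with it. Finally, length is a bijection $\List(1)\to\N$.
\end{proof}

\begin{theorem}\label{equiv}
$\peff$ is equivalent to $\D$, and $\mprop$ corresponds to the doctrine of subobjects.
\end{theorem}
\begin{proof}
By Lemma~\ref{dict}, an object $(A,R)$ of $\peff$ is a setoid $R$ whose domain is given by the atom $x\ep A$, and $\mprop(A,R)$ consists of its invariant formulas. Send an arrow $n:(A,R)\to(B,S)$ to the graph $x\ep A\wedge S(\{n\}(x),y)$. This respects identities and composition. Two arrows have equivalent graphs exactly when they are identified in $\peff$, so we have a faithful functor.

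It is full. Given a function $f$, (Rule) yields a numeral $n$ with $f(x)\sim\{n\}(x)$ for $x\ep A$. By (B), $n$ is an operation $A\to B$. It preserves the relations because $f$ does, and its graph is $f$.

It is essentially surjective. Given $X$, let $A$ be the class $\{\pr{x,r}\mid r\Vdash x\in X\}$, and relate two elements of $A$ when their first components are related in $X$. By (R), the first projection is a bijection onto $X$.
\end{proof}

\begin{corollary}
$\peff$ is a Heyting category which validates unique choice and the Formal Church's Thesis
\[
\forall x\in\N\,\exists y\in\N\;\varphi(x,y)\ \to\ \exists e\in\N\,\forall x\in\N\,\exists z\in\N\;(T(e,x,z)\wedge\varphi(x,\out(z))).
\]
\end{corollary}
\begin{proof}
Subobjects are invariant formulas and pullback is substitution. So the connectives and quantifiers of $\Lang$, relativized to the domains, provide the required lattice operations and adjoints. Unique choice is the definition of a function. The primitive recursive function symbols satisfy their defining equations, so they denote the arrows defined by recursion on $\N$. Church's Thesis is therefore (ECT) with $\theta$ true.
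\end{proof}

\subsection{Dependent products}

Fix functions $f:Y\to X$ and $g:Z\to Y$. Write $Y_x$ for the \emph{fibre}, that is, the restriction of $Y$ to $f(y)\sim x$. Put
\[
\ap(x,e,y,z)\ \equiv\ \exists r\,\big([r\Vdash f(y)\sim x]\ \wedge\ \{e\}(y,r)\sim_Z z\big).
\]
The next lemma says that this one formula enumerates all functions $Y_x\to Z$.

\begin{lemma}\label{codes}
For any formula $F(y,z)$, possibly with parameters, the following is valid: if $F$ is the graph of a function $Y_x\to Z$, then there is an $e$ such that $F(y,z)\leftrightarrow\ap(x,e,y,z)$ for all $y,z$.
\end{lemma}
\begin{proof}
By (R), the atom $[r\Vdash f(y)\sim x]$ implies $y\in Y_x$, and hence $\exists z\,F(y,z)$. By (ECT) there is an $e$ for which this atom implies $F(y,\{e\}(y,r))$. So $\ap(x,e,y,z)$ implies $F(y,z)$, by invariance.

Conversely, assume $F(y,z)$. Then $y\in Y_x$, so by (R) the atom holds for some $r$. Since $F$ is single-valued, $\{e\}(y,r)\sim z$.
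\end{proof}

\begin{theorem}\label{lcc}
$\D$ is locally cartesian closed.
\end{theorem}
\begin{proof}
Let $\Pi$ consist of the pairs $\pr{x,e}$ such that $x\in X$ and $\ap(x,e,-,-)$ is the graph of a section of $g$ over $Y_x$. Relate $\pr{x,e}$ and $\pr{x',e'}$ when $x\sim x'$ and the two graphs are equivalent. The first projection is a function $\Pi\to X$, and $\ap$ defines a function $\mathit{ev}:\Pi\times_XY\to Z$ over $Y$.

Let $k:W\to X$, and let $h:W\times_XY\to Z$ be a function over $Y$. A function $\hat h:W\to\Pi$ over $X$ satisfies $\mathit{ev}(\hat h(w),y)\sim h(w,y)$ exactly when, for $\pr{x,e}\in\Pi$,
\[
\hat h(w)\sim\pr{x,e}\ \leftrightarrow\ k(w)\sim x\ \wedge\ \forall y,z\,\big(\ap(x,e,y,z)\leftrightarrow h(w,y)\sim z\big).
\]
So there is at most one such function. The right-hand side is invariant and single-valued by the definition of $\sim$ on $\Pi$, and it is total by Lemma~\ref{codes}. Thus it defines $\hat h$, and $\Pi\to X$ is $\Pi_f(g)$.
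\end{proof}

\subsection{The classifier of small subobjects}

Write $|u|$ for $\exists r\,(r\el u)$. We let ``$\varphi$ is small'' stand for the formula $\exists u\ep\U\,(\varphi\leftrightarrow|u|)$ of $\Lang$. Let $\Omega$ be the setoid with domain $\U$ in which $u\sim v$ means $|u|\leftrightarrow|v|$.

\begin{theorem}\label{class}
$\mprops(-)\cong\peff(-,\Omega)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{dict} and (Rule), a formula $\varphi(x)$ is a small realized proposition on $A$ exactly when it is valid that $\varphi(x)$ is small for every $x\ep A$. So $\mprops(X)$ consists of the invariant formulas which are small at every $x\in X$.

Such a $\varphi$ gives the function $X\to\Omega$ with graph $x\in X\wedge u\ep\U\wedge(\varphi(x)\leftrightarrow|u|)$; this is total precisely because $\varphi$ is small. A function $\chi:X\to\Omega$ gives the formula $|\chi(x)|$. The two assignments are mutually inverse by the definition of $\sim$ on $\Omega$, and the second commutes with substitution.
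\end{proof}

Theorems~\ref{pretopos}, \ref{equiv}, \ref{lcc} and~\ref{class} together give the main theorem.

\begin{theorem}[Maietti--Maschio]\label{main}
$\peff$ is a list-arithmetic pretopos, it is locally cartesian closed, and its object $\Omega$ represents $\mprops$.
\end{theorem}

\subsection{The fibration of small objects}\label{small}

We now need the definition of $\U$ in \cite[\S5.3]{MM}. It uses one fixpoint, encoding three predicates $\Set(c)$, $n\el c$ and $n\nel c$. Codes $c$ are formed by injective primitive recursive constructors with disjoint ranges, and each comes with a premise $H_c$ and a membership condition $M_c(n)$:
\[
\begin{array}{l|l|l}
c&H_c&M_c(n)\\\hline
\mathsf n_0&\top&\bot\\
\mathsf n_1&\top&n=0\\
\sigma(u,v)&\Set(u)\wedge\forall t\el u\;\Set(\{v\}(t))&p_1n\el u\wedge p_2n\el\{v\}(p_1n)\\
\pi(u,v)&\Set(u)\wedge\forall t\el u\;\Set(\{v\}(t))&\forall t\el u\;\;\{n\}(t)\el\{v\}(t)\\
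u_0\oplus u_1&\Set(u_0)\wedge\Set(u_1)&\bigvee_{i=0,1}(p_1n=i\wedge p_2n\el u_i)\\
\mathsf{list}(u)&\Set(u)&\forall i<\lh(n)\;\;(n)_i\el u\\
\mathsf{id}(u,a,b)&\Set(u)\wedge a\el u\wedge b\el u&a=b
\end{array}
\]
The fixpoint equations are
\[
\Set(c)\leftrightarrow H_c,\qquad n\el c\leftrightarrow H_c\wedge M_c(n),\qquad n\nel c\leftrightarrow H_c\wedge\neg M_c(n),
\]
where the right-hand sides are made positive by pushing negations inwards and replacing $\neg(t\el w)$ with $t\nel w$.\footnote{So an undefined value $\{n\}(t)$ counts as a failure of membership in $\pi(u,v)$. The clause printed in \cite{MM} has to be read in this way, since otherwise even $\pi(\mathsf n_1,\Lambda t.\mathsf n_1)$ would not belong to $\U$. Theorem~\ref{main} holds for either reading.} Then $c\ep\U$ means $\Set(c)\wedge\forall n\,(n\el c\leftrightarrow\neg\,n\nel c)$.

\begin{lemma}
$\U$ contains $\mathsf n_0,\mathsf n_1$ and is closed under $\oplus$ and $\mathsf{list}$. It contains $\sigma(u,v)$ and $\pi(u,v)$ whenever $u\ep\U$ and $\{v\}(t)\ep\U$ for all $t\el u$. In each of these cases $n\el c\leftrightarrow M_c(n)$.
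\end{lemma}
\begin{proof}
Argue first in $\tar$. The code $\{v\}(t)$ matters only when $t\el u$. So all the component codes that matter lie in $\U$, and for them replacing $\neg(t\el w)$ with $t\nel w$ changes nothing. Hence $H_c$ holds, $n\el c$ is equivalent to $M_c(n)$, and $n\nel c$ to $\neg M_c(n)$. By (B) the statement is also valid in $\Lang$; the disjunction for $\oplus$ is decided by the tag.
\end{proof}

From now on setoids may depend on parameters. For $u\ep\U$, let $\El(u)$ be the restriction of $\N$ to $b\el u$.

\begin{definition}
A \emph{cover} of a setoid $Y$ is a surjection $c:\El(u)\to Y$ with $u\ep\U$, given by a program. The setoid $Y$ is \emph{small} if it has a cover and $y\sim y'$ is small for all $y,y'\in Y$. A function $Y\to X$ is \emph{small} if $Y_x$ is small for every $x\in X$.
\end{definition}

This is a first-order condition. By (ECT), any function on $\El(u)$ that is defined by a formula is given by a program, so smallness is invariant under bijections. Lemma~\ref{compare} will show that we have defined the small maps of \cite{MM}.

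\begin{lemma}\label{closure}
\begin{enumerate}
\item Decidable formulas are small. Small formulas are closed under the connectives and, when invariant, under quantification over small setoids. For $\varphi\wedge\psi$ it suffices that $\varphi$ is small and that $\psi$ is small whenever $\varphi$ holds.
\item The setoids $0$, $1$, $\N$ and $\El(u)$ are small. Small setoids are closed under $+$, under $\List$, and under restrictions and quotients by small formulas.
\item If $Y$ and $g:Z\to Y$ are small, then so are $Z$ and the setoid of sections of $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The codes $\mathsf n_0,\mathsf n_1,\oplus$ account for decidable formulas and disjunctions. Let $u\ep\U$, and let $\psi(b)$ be small for all $b\el u$. By (ECT) there is a $v$ with $\{v\}(b)\ep\U$ and $\psi(b)\leftrightarrow|\{v\}(b)|$ for $b\el u$. Then
\[
|\sigma(u,v)|\leftrightarrow\exists b\el u\;\psi(b),\qquad |\pi(u,v)|\leftrightarrow\forall b\el u\;\psi(b),
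\]
the second by (ECT) again. Taking $\psi$ independent of $b$ gives $|u|\wedge\psi$ and $|u|\to\psi$. A quantifier over a small setoid can be replaced by one over its cover.

2. $\El(u)$ has decidable equality, and $0$ and $1$ are isomorphic to $\El(\mathsf n_0)$ and $\El(\mathsf n_1)$. Covers of $Y$ and $Y'$ by $u$ and $u'$ induce covers of $Y+Y'$ by $u\oplus u'$ and of $\List(Y)$ by $\mathsf{list}(u)$; the latter is surjective by induction on length. The two equalities are small, respectively by cases on the tags and by induction on length. In particular $\N\cong\List(1)$ is small.

A quotient of $Y$ keeps the cover $c$ of $Y$. A restriction $Y|\varphi$ is covered by $\pr{b,d}\mapsto c(b)$ on $\El(\sigma(u,v))$, with $v$ chosen as in 1 for the formula $\varphi(c(b))$.

3. Let $c:\El(u)\to Y$ be a cover. By (ECT) choose covers $c_b:\El(\{v\}(b))\to Z_{c(b)}$ for $b\el u$. Then $\pr{b,d}\mapsto c_b(d)$ covers $Z$ by $\sigma(u,v)$. The formula $z\sim z'$ is equivalent to $g(z)\sim g(z')\wedge z\sim z'$. When the first conjunct holds, the second is an equality in a fibre, so the conjunction is small by 1.

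Now restrict $\El(\pi(u,v))$ to the $k$ satisfying the small condition
\[
\forall b,b'\el u\;\big(c(b)\sim c(b')\to c_b(\{k\}(b))\sim c_{b'}(\{k\}(b'))\big).
\]
Each such $k$ defines a section $c(b)\mapsto c_b(\{k\}(b))$. Every section $s$ arises in this way, by (ECT) applied to $\forall b\el u\;\exists d\el\{v\}(b)\;\,c_b(d)\sim s(c(b))$. So the sections have a cover. Their equality $\forall y\in Y\;s(y)\sim s'(y)$ is small by 1.
\end{proof}

\begin{theorem}\label{fibred}
\begin{enumerate}
\item Small maps are closed under composition, and under dependent products along small maps. They are stable under pullback, so they form a subfibration of the codomain fibration.
\item The small maps into $X$ form a locally cartesian closed list-arithmetic pretopos, whose structure is that of $\peff/X$.
\item The small monomorphisms are the subobjects classified by $\Omega$.
\item If $\tar$ is consistent, then $\Omega$ is not small.
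\end{enumerate}
\end{theorem}
\begin{proof}
1. Apply Lemma~\ref{closure}(3) to each fibre. The fibres of a pullback are isomorphic to fibres of the given map.

2. Finite limits, finite coproducts, images, quotients and lists in $\D/X$ are formed fibrewise, by the proof of Theorem~\ref{pretopos} with $x\in X$ as a parameter. On small fibres, products are small by Lemma~\ref{closure}(3). Equalizers, images and equivalence relations are defined by equations and existential quantifiers over small setoids, hence by small formulas. So Lemma~\ref{closure}(2) covers the other constructions.

A function between two small maps over $X$ is itself small, since its fibres are restrictions of small setoids by an equation. By 1, dependent products therefore stay among the small maps over $X$. A full subcategory closed under all these constructions inherits the structure.

3. The fibre of $X|\varphi\to X$ at $x$ is isomorphic to $1|\varphi(x)$. It is small if $\varphi(x)$ is. Conversely, if it is covered by $\El(u)$ then $\varphi(x)\leftrightarrow|u|$.

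4. If $\Omega$ is small, then Lemma~\ref{closure}(3) gives a cover $c:\El(u)\to\Omega^{\N}$. The formula
\[
\delta(n)\ \equiv\ \exists b\el u\;\big(b=n\wedge\neg\,|c(b)(n)|\big)
\]
is small for every $n$, so it defines a function $\N\to\Omega$. By Lemma~\ref{codes} this function is $c(d)$ for some $d\el u$. Then $|c(d)(d)|\leftrightarrow\delta(d)\leftrightarrow\neg|c(d)(d)|$. So $\bot$ is valid, and $\tar$ is inconsistent.
\end{proof}

It remains to compare our definition with that of \cite[\S6.2]{MM}. Translated by Lemma~\ref{dict}, a \emph{family of sets} over $(A,R)$ consists of
\begin{itemize}
\item an operation $a\mapsto u_a$ from $A$ to $\U$;
\item small equivalence relations $S_a$ on $\El(u_a)$;
\item an operation which, from $a$, $a'$ and $\rho\ep R(a,a')$, computes a transport $\tr_\rho:\El(u_a)\to\El(u_{a'})$.
\end{itemize}
Transport must preserve $S$ and, up to $S$, be independent of $\rho$ and respect identities and composition. Morphisms are fibrewise operations that preserve the relations and commute with transport up to them; they are identified when pointwise related. The \emph{total object} of a family consists of the pairs $\pr{a,b}$ with $a\ep A$ and $b\el u_a$, where $\pr{a,b}\sim\pr{a',b'}$ if $S_{a'}(\tr_\rho b,b')$ for some $\rho\ep R(a,a')$. The small maps of \cite{MM} are those isomorphic to the projection of a total object.

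\begin{lemma}\label{compare}
Taking total objects is an equivalence from families of sets over $(A,R)$ to small functions into $(A,R)$.
\end{lemma}
\begin{proof}
By transport, $b\mapsto\pr{a,b}$ maps $\El(u_a)$ onto the fibre at $a$. By the identity law its kernel is $S_a$. So the fibre is $\El(u_a)/S_a$, which is small. Morphisms of families induce functions on total objects, which are equal exactly when the morphisms are identified. By (Rule), any function between total objects over $(A,R)$ is computed on the fibres by an operation. This operation is a morphism because the function respects $\sim$.

Now let $Y\to(A,R)$ be small. By (Rule) we can compute covers $c_a:\El(u_a)\to Y_a$ from $a\ep A$. Let $S_a(b,b')$ be $c_a(b)\sim c_a(b')$. For $\rho\ep R(a,a')$ and $b\el u_a$ there is a $b'\el u_{a'}$ with $c_{a'}(b')\sim c_a(b)$, and (Rule) computes one, which we take as $\tr_\rho b$. The laws of transport hold because transport does not change the image in $Y$. Finally, $\pr{a,b}\mapsto c_a(b)$ is a bijection from the total object to $Y$ over $(A,R)$.
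\end{proof}

\section{The interpretation of $\peff$ in the Effective Topos}

Here we work in classical set theory, where $\tar$ has a standard model given by least fixpoints on $\mathbb N$. We use the following basic facts about $\eff$ \cite{Hyl,vO}. It is a topos with a natural numbers object $N$. Subobjects of $N^k$ are presented by assigning a set of realizers to each tuple. The connectives and the quantifiers over $N$ are computed by Kleene's clauses, also in the presence of parameters of other types. A formula on $N^k$ is true when a realizer can be computed from the tuple.

\begin{theorem}\label{functor}
There is a functor $\mathbf I:\peff\to\eff$ which preserves finite limits, finite coproducts, quotients, list objects and dependent products, and hence exponentials.
\end{theorem}
\begin{proof}
Interpret $\Lang$ on $N$, giving $[\theta]$ all numbers as realizers when $\theta$ holds in the standard model, and none otherwise. The realizers of $\varphi$ in $\eff$ are then the $r$ such that $r\Vdash\varphi$ holds in that model. So valid formulas are true in $\eff$. Consequently a setoid defines a subquotient of $N$, and a function defines an arrow between subquotients. This is $\mathbf I$.

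The formulas used for finite limits, finite coproducts and quotients in Theorem~\ref{pretopos} describe the same constructions in any topos. For lists, send a list of representatives to the list of their classes. This map is onto $\List(\mathbf IX)$ by induction on length, and its kernel is the relation that defines $\List(X)$.

The realizer of (ECT) does not depend on $\varphi$. So (ECT) is true in $\eff$ for every $\varphi$ of the internal language, with parameters of any type. The proof of Lemma~\ref{codes} uses only (ECT) and (R) for the definable formula $f(y)\sim x$. Thus the lemma is true in $\eff$ for arbitrary $F$, and the proof of Theorem~\ref{lcc} applies with $W$ any object of $\eff$.
\end{proof}

\begin{remark}
The functor $\mathbf I$ sends $(A,R)$ to the quotient by $R$ of the set of numbers defined by $A$, as does the functor of \cite[\S7]{MM}. The introduction of \cite{MM} calls it an embedding, but it is not faithful. On the class $\{x\mid\neg\mathrm{Con}(\tar)\}$ the constant maps $0$ and $1$ into $\N$ are distinct, by G\"odel's second theorem, whereas $\mathbf I$ sends this class to the initial object.

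The full embedding of \cite[\S7]{MM} concerns the category $\mathbf{Rec}$ of all subsets of $\mathbb N$ and recursive maps, and it also follows from our proof. Outside Section~\ref{small} we used only that $\tar$ contains arithmetic with induction for all formulas. Replace it by the complete theory of $\mathbb N$ with a predicate for every subset. Then $\Cr$ becomes $\mathbf{Rec}$, validity becomes truth in $\eff$, and every subobject of $N\times N$ is definable, by a formula $\exists r\,[\theta]$. Hence $\mathbf I:\mathbf{Rec}_{ex/lex}\to\eff$ is full and faithful.
\end{remark}

\end{document}
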